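\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\Leak}{Leak}
\newcommand{\cnd}{\,|\,}
\newcommand{\bcube}[1]{\{0,1\}^{#1}}
\newcommand{\Llong}{\lambda_{\mathrm{long}}}
\newcommand{\Lshort}{\lambda_{\mathrm{short}}}

\title{Fingerprints and the length of the message\\ in Muchnik's cryptographic problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2003 An.\,Muchnik considered the following problem. A recipient knows a string $a$ and has to learn a string $b$ from a public message. An eavesdropper knows a string $c$ and should learn as little as possible about $b$. Muchnik found the least possible leakage in terms of Kolmogorov complexity, but his optimal message had exponential length. N.\,Vereshchagin asked whether polynomial length is enough, and what happens if the eavesdropper is interested in an arbitrary fourth string $t$. We answer both questions. For all $a,b,c,t$ the least leakage is $\max\{0,\,C(b\cnd a,c)-C(a,b\cnd c,t)\}$, and it is attained by a message of length $C(b,c\cnd a)$. All equalities hold with logarithmic precision.

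We also determine what can be guaranteed with shorter messages. A message of the least possible length $C(b\cnd a)$ always achieves a second, explicitly given, level of leakage. For every complexity profile of $(a,b,c)$ there is a triple with that profile for which no message shorter than $C(b,c\cnd a)$ does better, whatever $t$ is. Thus the worst-case leakage, as a function of the message length, takes at most two values.

The messages are fingerprints obtained from an extractor-like graph, and the hard triples are edges of a random hypergraph. The same triples show that one message cannot in general be optimal against two eavesdroppers.
\end{abstract}

\section{Introduction}
We first describe the problem and what is known about it, and then state the results. The notation is defined precisely in Section~\ref{prelim}.

\subsection{The notion of leakage}
Suppose that a recipient knows a string $a$ and we want him to learn a string $b$. We publish a string $f$ such that the conditional Kolmogorov complexity $C(b\cnd a,f)$ is negligible, and we call $f$ a \emph{message}. Clearly, its length cannot be much less than $C(b\cnd a)$.

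The message is also read by an eavesdropper. She already knows a string $c$, and she is interested in a string $t$, her \emph{target}. Her gain from the message is
\[
\Leak(f)=C(t\cnd c)-C(t\cnd c,f).
\]
The sender knows all the strings and wants to make this quantity small. The basic case is $t=b$.

If $a$ and $b$ are independent random strings of the same length and $c$ is empty, the one-time pad $f=a\oplus b$ is as short as possible and leaks nothing about $b$. In general, however, $c$ may depend on $a$ and $b$ in an arbitrary way, and it is not clear what should replace the pad.

\subsection{Muchnik's theorems and two questions}
Let all strings have length at most $n$; in this subsection we ignore terms of order $\log n$. For $t=b$, Muchnik~\cite{muchnik-crypto} proved three facts.
\begin{itemize}
\item The least possible leakage is $\max\{0,\,C(b\cnd c)-C(a\cnd c)\}$. The message that attains it is the table of a function, and its length is exponential in $n$.
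\item If $C(a\cnd c)\geqslant C(b\cnd c)+C(b\cnd a)$, then a message of length $C(b\cnd a)$ is optimal. (The proof uses only the weaker inequality $C(a\cnd b,c)\geqslant C(b\cnd a)$.)
\item Some such assumption is necessary. For independent random $a$ and $b$ with $C(b)<C(a)<2C(b)$ there are strings $c$ for which no message of complexity at most $C(c)-C(b)$ is optimal.
\end{itemize}
Caillat-Grenier, Romashchenko and Zyavgarov~\cite{crz} obtained further negative examples from well-mixing graphs. Some of them apply to long messages whose sender does not know $c$. Vereshchagin~\cite{ver} studied leakage for an eavesdropper with no a priori information, and listed the following open questions in~\cite[Section~5]{ver}.
\begin{enumerate}
\item Can the least leakage always be attained by a message of polynomial length?
\item What is the least leakage when the eavesdropper has a priori information and the target is an arbitrary fourth string?
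\end{enumerate}

\subsection{Long and short messages}
Write $x^+$ for $\max\{0,x\}$, and put
\begin{align*}
\Llong&=\bigl(C(b\cnd a,c)-C(a,b\cnd c,t)\bigr)^+,\\
\Lshort&=\min\Bigl\{I(b:t\cnd c),\ \bigl(C(b\cnd a)-C(a,b\cnd c,t)\bigr)^+\Bigr\}.
\end{align*}
The first theorem answers both questions.

\begin{theorem}\label{th-long}
Let $a,b,c,t$ be strings of length at most $n$.
\begin{enumerate}
\item[(a)] Every string $f$ satisfies $\Leak(f)\geqslant\Llong-C(b\cnd a,f)-O(\log n)$.
\item[(b)] There is a string $f$ of length $C(b,c\cnd a)+O(\log n)$ with $C(b\cnd a,f)=O(\log n)$ and $\Leak(f)\leqslant\Llong+O(\log n)$.
\end{enumerate}
\end{theorem}
\begin{proof}[Idea of the proof]
Telling $c$ to the recipient costs nothing in leakage, since the eavesdropper already knows $c$. (A similar move is known in Shannon's setting of secure source coding~\cite{gep}.) After that we send a hash value of the \emph{pair} $(a,b)$, of length $C(b\cnd a,c)$.
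\end{proof}

The full proof is short. The harder question is whether it is really necessary to transmit $c$. The next two theorems settle this.

\begin{theorem}\label{th-short}
For all strings $a,b,c,t$ of length at most $n$ there is a string $f$ of length $C(b\cnd a)$ with $C(b\cnd a,f)=O(\log n)$ and $\Leak(f)\leqslant\Lshort+O(\log n)$.
\end{theorem}

The \emph{profile} of a triple consists of the complexities of its seven nonempty subtuples.

\begin{theorem}\label{th-threshold}
There is a constant $d$ with the following property. For every triple of strings of length at most $n$ there is a triple $(a,b,c)$ of strings of length at most $n+d\log n$, with the same profile up to $d\log n$, such that the following holds. Let $f$ be any string and $e=C(b\cnd a,f)$. Assume that
\[
C(f)<C(b,c\cnd a)-e-d\log n\qquad\text{or}\qquad C(c\cnd a,b,f)>e+d\log n.
\]
Then for every target $t$ we have $\Leak(f)\geqslant\Lshort-e-d\log(n+|t|)$.
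\end{theorem}

So, for the worst triple with a given profile, the least leakage is $\Lshort$ at all lengths from $C(b\cnd a)$ up to $C(b,c\cnd a)$, and it is $\Llong$ from there on. The second assumption in the theorem does not restrict the length. It says that to do better than $\Lshort$, a message has to reveal all of $c$ to a person who knows $a$ and $b$. For the three most natural targets the two levels are as follows.
\[
\begin{array}{c|c|c}
t&\Llong&\Lshort\\ \hline
b&(C(b\cnd c)-C(a\cnd c))^+&\min\{C(b\cnd c),\,(C(b\cnd a)-C(a\cnd b,c))^+\}\\
a&0&\min\{I(a:b\cnd c),\,I(b:c\cnd a)\}\\
(a,b)&C(b\cnd a,c)&\min\{C(b\cnd c),\,C(b\cnd a)\}
\end{array}
\]

Theorem~\ref{th-threshold} concerns the worst triple with a given profile, and it cannot hold for all triples. Take independent random $n$-bit strings $a,b,r$, and let
\begin{equation}\label{example}
c=(a\oplus b,\,r),\qquad t=b.
\end{equation}
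Here the $n$-bit message $a\oplus b$ leaks nothing. But for this profile $\Lshort=n$ and $C(b,c\cnd a)=2n$. Hence for another triple with the same profile, every message noticeably shorter than $2n$ gives $b$ away completely.

\subsection{Organization of the text}
Section~\ref{prelim} fixes the notation and proves part (a) of Theorem~\ref{th-long}. Section~\ref{fingerprints} constructs fingerprints, and Section~\ref{messages} uses them to prove the upper bounds. Section~\ref{hypergraph} constructs the hypergraphs. Section~\ref{threshold} proves Theorem~\ref{th-threshold} and treats the case of two eavesdroppers.

\section{Basic definitions and facts}\label{prelim}

\subsection{Kolmogorov complexity}
We write $C(x\cnd y)$ for the plain Kolmogorov complexity of $x$ given $y$, and we put $I(x:y\cnd z)=C(y\cnd z)-C(y\cnd x,z)$. Logarithms are binary and $n\geqslant2$. The notation $u\lesssim v$ means $u\leqslant v+O(\log n)$, and $u\approx v$ means that the inequality holds in both directions.

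We use the following standard facts~\cite{suv}. Fewer than $2^k$ strings have complexity less than $k$ given $z$, and they can be enumerated given $k$ and $z$. An element of a finite enumerable set can be described by its number in the enumeration. Finally, for strings $x,y$ of length $O(n)$ the Kolmogorov--Levin theorem states that
\begin{equation}\label{chain}
C(x,y\cnd z)\approx C(x\cnd z)+C(y\cnd x,z).
\end{equation}
In particular, $I(x:y\cnd z)\approx I(y:x\cnd z)$. The error term in~\eqref{chain} does not depend on $z$. This matters because our lower bounds allow messages of any length, and such messages will appear only as conditions.

\subsection{A lower bound on the leakage}
\begin{claim}\label{leak}
Let $x$ and $t$ have length $O(n)$. For every $f$ we have $\Leak(f)\gtrsim0$ and
\[
\Leak(f)\gtrsim I(x:t\cnd c)-C(x\cnd c,f).
\]
\end{claim}
\begin{proof}
An extra condition increases complexity by at most a constant, which gives the first inequality. Given $c$ and $f$, we can describe $x$ and then describe $t$ given $x$ and $c$. So $C(t\cnd c,f)\lesssim C(x\cnd c,f)+C(t\cnd x,c)$, which is the second inequality.
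\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-long}(a)]
Let $e=C(b\cnd a,f)$. Then $C(a,b\cnd c,f)\lesssim C(a\cnd c)+e$. Claim~\ref{leak} for $x=(a,b)$ and formula~\eqref{chain} give
\[
\Leak(f)\gtrsim C(a,b\cnd c)-C(a,b\cnd c,t)-C(a\cnd c)-e\approx C(b\cnd a,c)-C(a,b\cnd c,t)-e.
\]
Together with $\Leak(f)\gtrsim0$, this is the required bound.
\end{proof}

\subsection{Profiles}
We abbreviate subsets of $\{1,2,3\}$ as $1$, $12$, $123$ and so on.
\begin{definition}
An integer-valued function $h$ on the subsets of $\{1,2,3\}$ with $h(\varnothing)=0$ is a \emph{polymatroid} if, for every ordering $u,v,w$ of $1,2,3$,
\[
h(uvw)\geqslant h(uv),\qquad h(u)+h(v)\geqslant h(uv),\qquad h(uw)+h(vw)\geqslant h(uvw)+h(w).
\]
It is \emph{reduced} if the number
\[
s(h)=h(1)+h(2)+h(3)-h(12)-h(13)-h(23)+h(123)
\]
is at most $0$.
\end{definition}
These inequalities imply that $h$ is nonnegative and monotone with respect to inclusion.

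\begin{claim}\label{reduce}
For every triple of strings of length at most $n$ there are a reduced polymatroid $h$ and an integer $\sigma\geqslant0$ such that the complexity of each nonempty subtuple $U$ equals $\sigma+h(U)+O(\log n)$.
\end{claim}
\begin{proof}
The profile satisfies the defining inequalities up to an error $\delta=O(\log n)$; we take $\delta$ to be an integer. Add $3\delta$, $5\delta$ and $6\delta$ to its values on sets of size $1$, $2$ and $3$ respectively. Each inequality gains exactly $\delta$, so we obtain a polymatroid $h_0$.

Let $\sigma=s(h_0)^+$ and $h(U)=h_0(U)-\sigma$ for nonempty $U$. Then $s(h)=s(h_0)-\sigma\leqslant0$. The first and the third inequalities are not affected. The second one also survives, since for $\sigma>0$
\[
h(u)+h(v)-h(uv)=h_0(uw)+h_0(vw)-h_0(uvw)-h_0(w)\geqslant0.\qedhere
\]
\end{proof}

\section{A probabilistic construction of fingerprints}\label{fingerprints}
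This section proves a variant of Muchnik's theorem on conditional descriptions~\cite{muchnik-codes}. The method is known. An extractor has few ``bad'' left vertices~\cite{bfl}, and a given string is not bad because the bad strings form a small enumerable set~\cite{musatov,mrs}. We include the proof in the form that we need.

Here and in Section~\ref{hypergraph} we use the following form of the Chernoff bound. If $\xi$ is a sum of independent variables with values in $\{0,1\}$, then
\begin{equation}\label{chernoff}
\Pr[\xi\geqslant R]\leqslant2^{-R}\qquad\text{for all }R\geqslant6\,\mathbb{E}\xi.
\end{equation}

Let $N\geqslant2$, $0\leqslant m\leqslant N$ and $D=8N^2$, and write $[D]=\{1,\dots,D\}$. Let $\mathcal X$ be the set of strings of length at most $N$.
\begin{definition}
Let $E\colon\mathcal X\times[D]\to\bcube m$ and $W\subseteq[D]\times\bcube m$. A string $x\in\mathcal X$ is \emph{bad} for $W$ if $(y,E(x,y))\in W$ for at least $D/N$ values of $y$.
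\end{definition}

\begin{lemma}\label{graph}
There is a function $E$ such that, for every $W$ with $|W|\leqslant2^m$, at most $|W|$ strings are bad for $W$.
\end{lemma}
\begin{proof}
Choose all the values of $E$ independently and uniformly. No string is bad for the empty set. Fix a set $W$ of size $k$, where $1\leqslant k\leqslant2^m$, and a set $S\subseteq\mathcal X$ of size $k+1$. Count the pairs $(x,y)\in S\times[D]$ with $(y,E(x,y))\in W$. The expected count is $(k+1)k/2^m\leqslant k+1$. If all elements of $S$ are bad, the count is at least $8N(k+1)$. By~\eqref{chernoff} this has probability at most $2^{-8N(k+1)}$.

Since $\log D\leqslant3N$, the number of choices of $W$ and $S$ is at most
\[
(D2^m)^k\,2^{(N+1)(k+1)}\leqslant2^{6N(k+1)}.
\]
So the probability of failure is at most $\sum_{k\geqslant1}2^{-2N(k+1)}<1$.
\end{proof}

We fix the first such $E$ in lexicographic order, so that $E$ is computable from $N$ and $m$. The strings $E(x,y)$ are called the \emph{fingerprints} of $x$ of length $m$. Every fingerprint $u$ of $x$ satisfies $C(u\cnd x)=O(\log N)$.

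\begin{lemma}\label{finger}
Let $x\in\mathcal X$ and let $z$ be any string. For all but a fraction $1/N$ of the values $y$, the fingerprint $u=E(x,y)$ satisfies
\begin{align}
C(u\cnd z)&\geqslant\min\{m,\,C(x\cnd z)\}-O(\log N),\label{f-random}\\
C(x\cnd z,u)&\leqslant(C(x\cnd z)-m)^++O(\log N).\label{f-decode}
\end{align}
\end{lemma}
\begin{proof}
Put $j=\min\{m,C(x\cnd z)\}-\lceil d_0\log N\rceil$, where $d_0$ is a large constant. If $j\leqslant0$, then~\eqref{f-random} is trivial. Otherwise let
\[
W=\{(y,u)\in[D]\times\bcube m : C(y,u\cnd z)<j\}.
\]
Then $|W|<2^j\leqslant2^m$, so fewer than $2^j$ strings are bad for $W$. Enlarging $W$ can only add bad strings. Hence the bad strings can be enumerated given $z,N,m,j$.

If $x$ were bad, we would have $C(x\cnd z)\leqslant j+O(\log N)$, where the constant in the $O$-term does not depend on $d_0$. For large $d_0$ this contradicts the choice of $j$. So $C(y,u\cnd z)\geqslant j$ for all but a fraction $1/N$ of the values $y$. Since $y$ takes only $O(\log N)$ bits, this gives~\eqref{f-random}.

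Finally, $C(x,u\cnd z)\leqslant C(x\cnd z)+O(\log N)$. Subtracting~\eqref{f-random} and using~\eqref{chain}, we get~\eqref{f-decode}.
\end{proof}

Below we take $N$ to be a sufficiently large multiple of $n$. Then one value of $y$ serves any two conditions $z$ at once.

\section{Construction of the messages}\label{messages}
Both upper bounds rest on one computation.
\begin{claim}\label{pair}
Let $a,b,c,t,z$ have length $O(n)$, and let $m=C(b\cnd a,z)$. There is a string $v$ of length $m$ such that
\[
C(b\cnd a,z,v)\lesssim0\qquad\text{and}\qquad\Leak(v)\lesssim(m-C(a,b\cnd c,t))^+.
\]
\end{claim}
\begin{proof}
Let $v$ be a fingerprint of $x=(a,b)$ of length $m$ that satisfies Lemma~\ref{finger} for the two conditions $(a,z)$ and $(c,t)$. Since $C(x\cnd a,z)\lesssim m$, inequality~\eqref{f-decode} gives the first assertion. By symmetry of information and~\eqref{f-random},
\[
\Leak(v)\approx C(v\cnd c)-C(v\cnd c,t)\lesssim m-\min\{m,\,C(a,b\cnd c,t)\}.\qedhere
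\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-long}(b)]
Let $u$ be a fingerprint of $c$ of length $C(c\cnd a)$ such that $C(c\cnd a,u)\lesssim0$. Let $v$ be given by Claim~\ref{pair} for $z=c$. The message is the concatenation $f=uv$. Its length is $C(c\cnd a)+C(b\cnd a,c)\approx C(b,c\cnd a)$.

With $O(\log n)$ additional bits the recipient splits $f$, recovers $c$ from $a$ and $u$, and then recovers $b$ from $a$, $c$ and $v$.

Since $C(u\cnd c)\lesssim0$, we have $C(t\cnd c,v)\lesssim C(t\cnd c,f)$. Therefore $\Leak(f)\lesssim\Leak(v)\lesssim\Llong$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-short}]
Claim~\ref{pair} with empty $z$ gives a message of length $C(b\cnd a)$ whose leakage is at most $(C(b\cnd a)-C(a,b\cnd c,t))^++O(\log n)$.

A second message is a fingerprint $u$ of $b$ of length $C(b\cnd a)$ such that $C(b\cnd a,u)\lesssim0$. Since $C(u\cnd b)\lesssim0$, we have $C(t\cnd b,c)\lesssim C(t\cnd c,u)$, that is, $\Leak(u)\lesssim I(b:t\cnd c)$. Take the better of the two messages.
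\end{proof}

\begin{remark}
In~\cite{ver} a message is required to be a program that maps $a$ to $b$. Such a program is obtained from our $f$ by adding $O(\log n)$ bits, and this increases the length and the leakage by at most $O(\log n)$.

Note also that the sender need not know $t$ in Theorem~\ref{th-long}. If she chooses the fingerprints at random, then for each fixed $t$ the message is optimal with probability $1-O(1/n)$.
\end{remark}

\section{Random hypergraphs with a given profile}\label{hypergraph}
Random bipartite graphs are a standard source of pairs of strings whose mutual information cannot be extracted; see~\cite{cmrsv} and~\cite[Chapter~11]{suv}. The negative examples in~\cite{muchnik-crypto,crz} use mixing properties of a similar kind. To obtain every profile of a triple, we superimpose four independent random relations.

\subsection{The construction}
Fix a reduced polymatroid $h$ and a number $N\geqslant2$ such that $h(1),h(2),h(3)\leqslant N$. Put
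\[
i_{uv}=h(u)+h(v)-h(uv),\qquad i_{123}=-s(h).
\]
These four numbers are nonnegative. For every $V\subseteq\{1,2,3\}$ they satisfy
\begin{equation}\label{moebius}
h(V)=\sum_{v\in V}h(v)-\sum_{S\subseteq V,\ |S|\geqslant2}i_S.
\end{equation}

Let $X_v=\bcube{h(v)}$. For $S\in\{12,13,23,123\}$ let $G_S$ be a random subset of $\prod_{v\in S}X_v$ that contains each tuple with probability $2^{-i_S}$. All these choices are independent. Let $H$ be the set of triples in $X_1\times X_2\times X_3$ whose projections on all four sets $S$ belong to the corresponding $G_S$. By~\eqref{moebius}, $\mathbb{E}|H|=2^{h(123)}$.

\begin{definition}
A triple $\tau\in H$ is \emph{light} if the following nine conditions hold.
\begin{itemize}
\item $|G_S|\leqslant80\cdot2^{h(S)}$ for each of the three pairs $S$.
\item For each $U$ of size $1$ or $2$, at most $80\cdot2^{h(123)-h(U)}$ triples of $H$ agree with $\tau$ on $U$.
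\end{itemize}
\end{definition}

\begin{lemma}\label{mixing}
There is a choice of the sets $G_S$ with the following three properties.
\begin{enumerate}
\item[(a)] For all $Y\subseteq X_2$ and $Z\subseteq X_3$,
\[
|G_{23}\cap(Y\times Z)|\leqslant6\cdot2^{-i_{23}}|Y||Z|+10N(|Y|+|Z|).
\]
\item[(b)] For all $X\subseteq X_1$, $Z\subseteq X_3$ and every function $F\colon X\to X_2$, the sets
\begin{align*}
P&=\{(x,z)\in X\times Z:(x,F(x),z)\in H\},\\
Q&=\{(x,z)\in X\times Z:(F(x),z)\in G_{23}\}
\end{align*}
satisfy $|P|\leqslant6\cdot2^{-i_{13}-i_{123}}|Q|+10N(|X|+|Z|)$.
\item[(c)] At least $2^{h(123)-2}$ triples are light.
\end{enumerate}
\end{lemma}
\begin{proof}
Properties (a) and (b) are trivial when one of the sets is empty. For fixed $Y$ and $Z$ of sizes $k,l\geqslant1$, inequality (a) fails with probability at most $2^{-10N(k+l)}$ by~\eqref{chernoff}.

For (b), fix $X$ and $Z$ of sizes $k,l\geqslant1$ and a function $F$. Condition on $G_{23}$, which determines $Q$. A pair $(x,z)$ can belong to $P$ only if it belongs to $Q$ and
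\[
(x,z)\in G_{13}\quad\text{and}\quad(x,F(x),z)\in G_{123}.
\]
For different pairs these events are independent, and each has probability $2^{-i_{13}-i_{123}}$. So (b) also fails with probability at most $2^{-10N(k+l)}$.

In both cases there are at most $2^{2N(k+l)}$ choices of the fixed objects. Thus the probability that (a) or (b) fails is at most
\[
2\sum_{k,l\geqslant1}2^{-8N(k+l)}\leqslant2^{-4N}.
\]

Now fix a triple $\tau$ and condition on the event $\tau\in H$. For a pair $S$, the conditional expectation of $|G_S|$ is at most $1+2^{h(S)}\leqslant2\cdot2^{h(S)}$.

Next consider a triple $\tau'$ that agrees with $\tau$ exactly on a set $V$ of coordinates. Its projections on the sets $S\not\subseteq V$ differ from those of $\tau$. So it lies in $H$ with conditional probability $\prod_{S\not\subseteq V}2^{-i_S}$. There are at most $\prod_{v\notin V}2^{h(v)}$ such triples. By~\eqref{moebius}, the expected number of them in $H$ is at most $2^{h(123)-h(V)}$.

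A nonempty set $U$ has at most four supersets $V$, and $h(V)\geqslant h(U)$ for each of them. So the expected number of triples of $H$ that agree with $\tau$ on $U$ is at most $4\cdot2^{h(123)-h(U)}$. By Markov's inequality, each of the nine conditions of lightness fails with conditional probability at most $1/20$. Hence the expected number of light triples is at least $2^{h(123)-1}$.

The outcomes that violate (a) or (b) contribute at most $2^{3N}\cdot2^{-4N}\leqslant1/4$ to this expectation. The other outcomes therefore contribute at least $2^{h(123)-2}$, and one of them satisfies (c).
\end{proof}

The three properties are decidable. We fix the first choice that has them, so that $H$ and the sets $G_S$ are computable from $h$ and $N$. These parameters take $O(\log N)$ bits.

\subsection{Three alternatives}
Put $J=i_{13}+i_{23}+i_{123}$. By~\eqref{moebius},
\begin{equation}\label{J}
h(1)-J=\bigl(h(123)-h(3)\bigr)-\bigl(h(12)-h(1)\bigr).
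\end{equation}
The next lemma describes what happens to a triple of $H$ when some information makes its second coordinate a function of the first.

\begin{lemma}\label{alternatives}
Fix an algorithm $\Phi$. Let $(x,y,z)\in H$, and let $g$ be any string such that $\Phi(x,g)=y$. Then at least one of the following holds up to a term $O(\log N)$ that does not depend on $g$:
\[
\text{\textup{(1)} }C(z\cnd x,g)=0;\qquad
\text{\textup{(2)} }C(y\cnd z,g)=0;\qquad
\text{\textup{(3)} }C(x\cnd z,g)\leqslant(h(1)-J)^+.
\]
\end{lemma}
\begin{proof}
In this proof $\lesssim$ and $\approx$ hide terms $O(\log N)$. Put
\[
p=C(y\cnd g),\qquad q=C(x\cnd y,g),\qquad r=C(z\cnd g).
\]
Since $y$ is computed from $x$ and $g$, formula~\eqref{chain} gives
\begin{equation}\label{pq}
p+q\approx C(x\cnd g)\lesssim h(1).
\end{equation}
Let $F$ be the partial function $x'\mapsto\Phi(x',g)$, and define
\begin{align*}
Y&=\{y'\in X_2: C(y'\cnd g)\leqslant p\},\\
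Z&=\{z'\in X_3: C(z'\cnd g)\leqslant r\},\\
X&=\{x'\in X_1: F(x')\text{ is defined},\ F(x')\in Y,\ C(x'\cnd F(x'),g)\leqslant q\}.
\end{align*}
These sets contain $y$, $z$ and $x$ respectively. They can be enumerated given $g$ and $O(\log N)$ further bits. We have $|Y|<2^{p+1}$ and $|Z|<2^{r+1}$. Each element of $Y$ has fewer than $2^{q+1}$ preimages in $X$, so $|X|<2^{p+q+2}$.

\emph{First step.} The set $K=G_{23}\cap(Y\times Z)$ is enumerable in the same sense and contains $(y,z)$. By Lemma~\ref{mixing}(a),
\[
|K|=O(N)\cdot2^{\mu},\qquad\text{where }\mu=\max\{p,\ r,\ p+r-i_{23}\}.
\]
Therefore $C(y,z\cnd g)\lesssim\mu$.

If $\mu=p$, then $C(z\cnd y,g)\lesssim0$ by~\eqref{chain}. As $y$ is computed from $x$ and $g$, we obtain (1). If $\mu=r$, then~\eqref{chain} gives (2). It remains to consider the case $\mu=p+r-i_{23}$.

\emph{Second step.} Apply Lemma~\ref{mixing}(b) to $X$, $Z$ and the restriction of $F$ to $X$. Every pair $(x',z')\in Q$ satisfies $(F(x'),z')\in K$. Hence
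\[
|Q|\leqslant2^{q+1}|K|=O(N)\cdot2^{p+q+r-i_{23}},
\]
and so
\[
|P|=O(N)\cdot2^{\nu},\qquad\text{where }\nu=\max\{p+q,\ r,\ p+q+r-J\}.
\]
The set $P$ is also enumerable and contains $(x,z)$. Therefore $C(x,z\cnd g)\lesssim\nu$.

If $\nu=p+q$, then~\eqref{chain} and~\eqref{pq} give (1). Otherwise we subtract $r=C(z\cnd g)$ and get $C(x\cnd z,g)\lesssim(p+q-J)^+$. By~\eqref{pq} this is (3).
\end{proof}

\section{The threshold theorem}\label{threshold}

\subsection{Hard triples}
\begin{theorem}\label{hard}
For every triple of strings of length at most $n$ there is a triple $(a,b,c)$ of strings of length at most $n+O(\log n)$, with the same profile up to $O(\log n)$, that has the following property. For every string $f$, with $e=C(b\cnd a,f)$, at least one of these inequalities holds:
\begin{enumerate}
\item[(i)] $C(b,c\cnd a,f)\lesssim e$;
\item[(ii)] $C(b\cnd c,f)\lesssim e$;
\item[(iii)] $C(a,b\cnd c,f)\lesssim e+(C(a,b\cnd c)-C(b\cnd a))^+$.
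\end{enumerate}
\end{theorem}
\begin{proof}
Take $h$ and $\sigma$ from Claim~\ref{reduce}. Construct $H$ for $h$ and $N=\max\{2,h(1),h(2),h(3)\}$. Consider all triples of concatenations $(wx,wy,wz)$, where $w\in\bcube\sigma$ and $(x,y,z)$ is light. There are at least $2^{\sigma+h(123)-2}$ of them. So one of them, which we call $(a,b,c)$, satisfies
\begin{equation}\label{total}
C(a,b,c)\geqslant\sigma+h(123)-O(1).
\end{equation}
The length of $a$ is $\sigma+h(1)\leqslant n+O(\log n)$, and similarly for $b$ and $c$.

\emph{The profile.} Let $U$ have size $1$ or $2$, and let $\tau_U$ be the corresponding subtuple of $(a,b,c)$. Then
\[
C(\tau_U)\lesssim\sigma+h(U),\qquad C(a,b,c\cnd\tau_U)\lesssim h(123)-h(U).
\]
The first bound follows from the length of the string if $|U|=1$, and from the size of $G_U$ if $|U|=2$. The second bound holds because few triples of $H$ agree with $(x,y,z)$ on $U$.

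Adding the two bounds gives $C(a,b,c)\lesssim\sigma+h(123)$. By~\eqref{total}, all three bounds are tight up to $O(\log n)$. Thus $(a,b,c)$ has the required profile. Moreover, by~\eqref{J},
\begin{equation}\label{J2}
h(1)-J\approx C(a,b\cnd c)-C(b\cnd a).
\end{equation}

\emph{The alternatives.} Let $\pi$ be a shortest description of $b$ given $(a,f)$. Its length is $e=O(n)$. Put $g=(f,w,\pi)$. A fixed algorithm computes $y$ from $x$ and $g$: it runs $\pi$ with the condition $(wx,f)$ and deletes the first $|w|$ bits of the result. So Lemma~\ref{alternatives} applies.

The string $w$ is a prefix of both $a$ and $c$. Hence $g$ can be obtained from either $(a,f)$ or $(c,f)$ with $e+O(\log n)$ bits of advice.
\begin{itemize}
\item In case (1), from $a$, $f$ and this advice we obtain $y$ and, with $O(\log n)$ more bits, $z$. This gives (i).
\item In case (2), from $c$, $f$ and the advice we obtain $y$ with $O(\log n)$ more bits. This gives (ii).
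\item In case (3), from $c$, $f$ and the advice we obtain $x$ with $(h(1)-J)^++O(\log n)$ more bits, and then we compute $y$. By~\eqref{J2} this gives (iii).\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{th-threshold}}
Take the triple from Theorem~\ref{hard}. Alternative (i) implies both
\[
C(b,c\cnd a)\lesssim C(f)+e\qquad\text{and}\qquad C(c\cnd a,b,f)\lesssim e.
\]
If $d$ is large enough, either assumption of Theorem~\ref{th-threshold} therefore excludes (i). In the rest of the proof $\gtrsim$ hides terms $O(\log(n+|t|))$.

In case (ii), Claim~\ref{leak} for $x=b$ gives $\Leak(f)\gtrsim I(b:t\cnd c)-e\geqslant\Lshort-e$.

In case (iii), Claim~\ref{leak} for $x=(a,b)$ gives
\begin{align*}
\Leak(f)+e&\gtrsim I(a,b:t\cnd c)-\bigl(C(a,b\cnd c)-C(b\cnd a)\bigr)^+\\
&\approx\min\bigl\{I(a,b:t\cnd c),\ C(b\cnd a)-C(a,b\cnd c,t)\bigr\}.
\end{align*}
Since $I(a,b:t\cnd c)\gtrsim I(b:t\cnd c)$ and $\Leak(f)\gtrsim0$, we again get $\Leak(f)\gtrsim\Lshort-e$.\qed

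\subsection{The case of two eavesdroppers}
One fingerprint can serve several recipients with different conditions. It is natural to ask whether one message can likewise be optimal against several eavesdroppers. The answer is negative, even for messages of unlimited length.

\begin{theorem}
For every $n$ there are strings $a,b,c,c'$ of length $O(n)$ such that
\[
C(a\cnd c)\approx C(b\cnd c)\approx C(a\cnd c')\approx C(b\cnd c')\approx n,
\]
and every string $f$ satisfies
\[
C(b\cnd c,f)+C(b\cnd c',f)\lesssim n+2C(b\cnd a,f).
\]
\end{theorem}
By Theorem~\ref{th-long}, the string $b$ can be hidden completely from either of the two eavesdroppers alone. Yet their gains from any one message add up to at least $n-O(\log n)$.
\begin{proof}
Apply Theorem~\ref{hard} to the triple~\eqref{example}. We get a triple $(a,b,c)$ with $|b|\approx n$ in which each of
\[
C(a),\quad C(b),\quad C(b\cnd a),\quad C(a\cnd c),\quad C(b\cnd c),\quad C(a,b\cnd c),\quad C(c\cnd a,b)
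\]
equals $n+O(\log n)$. By Lemma~\ref{finger} there is a fingerprint $u$ of $c$ of length $|b|$ with $C(u\cnd a,b)\approx n$. Put $c'=b\oplus u$. Then $C(a,b,c')\approx3n$, while each of these three strings has complexity at most $n+O(\log n)$. Hence $C(a\cnd c')\approx C(b\cnd c')\approx n$.

Let $e=C(b\cnd a,f)$. In cases (ii) and (iii) of Theorem~\ref{hard} we have $C(b\cnd c,f)\lesssim e$, and the assertion follows because $|b|\approx n$. In case (i) we have $C(a,c\cnd f)\lesssim n+e$, and so
\[
C(b\cnd c,f)\lesssim e+C(a\cnd c,f)\lesssim n+2e-C(c\cnd f).
\]
On the other hand, $C(b\cnd c',f)\lesssim C(u\cnd f)\lesssim C(c\cnd f)$. It remains to add the two inequalities.
\end{proof}

\subsection{Directions for further research}
Three questions remain. First, for several eavesdroppers we do not know the set of achievable tuples of leakages. Second, our hard triples come from an exhaustive search, and it would be interesting to find an explicit algebraic example for every profile. Third, between the lengths $C(b\cnd a)$ and $C(b,c\cnd a)$ the least leakage of an individual triple is not determined by its profile. We do not know which functions of the length can occur there.

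\end{document}
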